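\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\aln}{\operatorname{align}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}

\title{Short proofs of the thresholds for rankings\\ planted in random tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a hidden ranking of $n$ items, observed through a tournament whose edges independently agree with it with probability $\frac12+\gamma$.
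Kunisky, Spielman, and Yu proved that the ranking becomes detectable at $\gamma \asymp n^{-3/4}$, but recoverable only at $\gamma \asymp n^{-1/2}$.
We give short, self-contained proofs of all parts of these two theorems.
They use only convexity and the Cauchy--Schwarz and Chebyshev inequalities, with no enumeration of subgraphs and no normal approximation.
We also reprove the result that ranking by the number of wins nearly maximizes the alignment with the tournament, by showing that every estimator achieving strong recovery does so.
The original restriction $\gamma \le 1/4$ is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

We revisit three inference problems about noisy pairwise comparisons, posed and solved by Kunisky, Spielman, and Yu \cite{KSY24}.
Fix $\gamma=\gamma(n) \in [0,\frac12]$ and draw a ranking $\pi \in S_n$ uniformly at random.
Independently for each pair of items with $\pi(i)<\pi(j)$, set
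\[
T_{ij} = -T_{ji} = \begin{cases} +1 & \text{with probability } \frac12+\gamma, \\ -1 & \text{with probability } \frac12-\gamma, \end{cases}
\]
and put $T_{ii}=0$.
We read $T_{ij}=1$ as ``$i$ beats $j$'' and call $T$ a tournament.
Its law is the \emph{planted model} $\sP$.
The \emph{null model} $\sQ$ is the uniform law on tournaments, which is the case $\gamma=0$.
The problems are to determine how large $\gamma$ must be in order to:
\begin{enumerate}
\item tell $\sP$ from $\sQ$ (\emph{detection});
\item estimate $\pi$ from $T$ (\emph{recovery});
\item efficiently find a ranking that agrees with $T$ nearly as well as any other does (\emph{alignment maximization}).
\end{enumerate}
The main result of \cite{KSY24} is that the first two thresholds are $n^{-3/4}$ and $n^{-1/2}$, so that the model has a detection-recovery gap.

\subsection{Main Contributions}

The theorems and the algorithms below are those of \cite{KSY24}.
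Our contribution is to simplify the proofs.

\begin{enumerate}
\item For detection, the lower bound in \cite{KSY24} expands the likelihood ratio in the Fourier basis and estimates a sum over all graphs whose components have an even number of edges.
We instead schedule the comparisons in $n$ rounds, as in a round-robin competition.
Each round consists of independent fair signs, and one use of convexity gives $1+\chi^2(\sP\,\|\,\sQ) \le \exp(4\gamma^4n^3)$.
In the upper bound, centering the entries of $T$ removes the case analysis from the variance computation.

\item For recovery, the algorithm is analyzed in \cite{KSY24} with the Berry--Esseen theorem and a lemma about the Gaussian distribution function.
We replace these by the elementary inequality $\EE\sgn Y \ge (\EE Y)^2/\EE Y^2$ for sums $Y$ of favorably biased steps.
It gives weak and strong recovery together, for every $\gamma$.
The lower bound is a single application of Cauchy--Schwarz.

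\item For alignment maximization, \cite{KSY24} analyze the algorithm a second time, in addition to bounding the optimum.
We apply the argument for the optimum to the centered tournament, and the second analysis becomes unnecessary.
\end{enumerate}

The paper \cite{KSY24} also computes, for comparison, the threshold of a suboptimal spectral test (Theorem~2.3 there).
That result plays no part in the thresholds above, and we do not reprove it.

\subsection{Related Works}

The model is known as \emph{noisy sorting}, after Braverman and Mossel \cite{BM08}.
Mao, Weed, and Rigollet \cite{MWR18} found its minimax estimation rate, and Shah and Wainwright \cite{SW18} studied ranking by wins in more general models.
The detection statistic is an affine function of the number of cyclic triangles.
That count goes back to Kendall and Babington Smith \cite{KB40}, and Chatterjee and Bhattacharya \cite{CB26} describe its fluctuations in inhomogeneous tournaments.

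Closest to this paper are \cite{KSY24} and its extension to ranked communities by Kunisky, Spielman, Wein, and Yu \cite{KSWY24}.
The latter restates the three theorems below, still assuming $\gamma\le 1/4$ for recovery and alignment.

Several of our ingredients are borrowed.
Writing a second moment in terms of the overlap of two copies of the hidden object is standard \cite{KWB19}.
Here the overlap is an affine function of the inversion number of a random permutation, so one could also continue with the classical generating function for inversions; as we recall, estimates of that kind are used for ranked communities in \cite{KSWY24}.
Splitting a sum into independent families and applying convexity is Hoeffding's method for $U$-statistics \cite{Hoe63}, extended by Janson \cite{Jan04}.
The recovery lower bound keeps the idea of exchanging two items from \cite{KSY24}, and combines it with Le Cam's Hellinger bound (see \cite[Chapter~2]{Tsy09}).
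The dyadic decomposition in Section~\ref{sec:align} is due to de la Vega \cite{dlV83} and also appears in \cite{KSY24}.
We know of no reference for Lemma~\ref{lem:sign}, though it may be folklore.

\section{Main Results}

\subsection{Notations}

Throughout, $n \ge 3$, $N=\binom n2$, and $\theta=2\gamma\in[0,1]$.
Asymptotics are as $n\to\infty$, and \emph{w.h.p.}\ means with probability $1-o(1)$.
Unmarked probabilities and expectations refer to the planted model.

We identify $\sigma\in S_n$ with the skew-symmetric matrix $\sigma_{ij}=\sgn(\sigma(j)-\sigma(i))$, where $\sgn 0=0$, and write $\langle A,B\rangle=\sum_{i<j}A_{ij}B_{ij}$.
The \emph{Kendall tau distance} $d(\pi,\sigma)$ is the number of pairs that $\pi$ and $\sigma$ order differently, so $\langle\pi,\sigma\rangle=N-2d(\pi,\sigma)$.
Given $\pi$, the tournament $T$ has probability
\begin{equation}\label{eq:pmf}
p_\pi(T)=\prod_{i<j}\frac{1+\theta\pi_{ij}T_{ij}}{2}.
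\end{equation}
The \emph{noise} is $W=T-\theta\pi$.
Given $\pi$, its entries above the diagonal are independent and centered.
Each has variance at most $1$ and lies in an interval of length $2$.

\subsection{Detection}

\begin{definition}[Weak and strong detection]
A test $A(T)\in\{0,1\}$ has error probabilities $\alpha=\sQ[A=1]$ and $\beta=\sP[A=0]$.
It achieves \emph{strong detection} if $\alpha+\beta\to0$, and \emph{weak detection} if $\limsup(\alpha+\beta)<1$.
\end{definition}

\begin{theorem}[Detection thresholds; {\cite[Theorem~2.2]{KSY24}}]\label{thm:detection}
\leavevmode
\begin{enumerate}
\item For $\gamma=\omega(n^{-3/4})$, strong detection is possible in polynomial time.
\item For $\gamma=O(n^{-3/4})$, no test achieves strong detection.
\item For some constant $c>0$ and all $\gamma\ge cn^{-3/4}$, weak detection is possible in polynomial time.
\item For $\gamma=o(n^{-3/4})$, no test achieves weak detection.
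\end{enumerate}
\end{theorem}

\subsection{Recovery}

\begin{definition}[Weak and strong recovery]
An estimator $\hat\pi=\hat\pi(T)\in S_n$ achieves \emph{strong recovery} if $\EE\, d(\pi,\hat\pi)/N\to0$, and \emph{weak recovery} if $\limsup \EE\, d(\pi,\hat\pi)/N<\frac12$.
\end{definition}

\begin{theorem}[Recovery thresholds; {\cite[Theorem~2.8]{KSY24}} for $\gamma\le\frac14$]\label{thm:recovery}
\leavevmode
\begin{enumerate}
\item For $\gamma=\omega(n^{-1/2})$, strong recovery is possible in polynomial time.
\item For $\gamma=O(n^{-1/2})$, no estimator achieves strong recovery.
\item For $\gamma=\Omega(n^{-1/2})$, weak recovery is possible in polynomial time.
\item For $\gamma=o(n^{-1/2})$, no estimator achieves weak recovery.
\end{enumerate}
\end{theorem}

Both positive parts use the following algorithm.

\begin{definition}[Ranking By Wins]
List the items in decreasing order of their scores $s_i=\sum_k T_{ik}$, placing the smaller label first in case of a tie.
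\end{definition}

\subsection{Alignment Maximization and Maximum Likelihood Estimation}

The \emph{alignment} of a ranking $\sigma$ with $T$ is $\aln(\sigma,T)=\langle\sigma,T\rangle$.
By \eqref{eq:pmf}, a ranking of maximum alignment is a maximum likelihood estimate of $\pi$.

\begin{theorem}[Alignment maximization; extends {\cite[Theorem~2.12]{KSY24}}]\label{thm:align}
Let $\gamma=\omega(n^{-1/2})$, and let $\hat\pi$ be any estimator achieving strong recovery, such as Ranking By Wins.
Then w.h.p.
\[
\aln(\hat\pi,T)\ge(1-o(1))\max_{\sigma\in S_n}\aln(\sigma,T).
\]
\end{theorem}

\section{Proofs of Detection Thresholds}

We prove the negative parts of Theorem~\ref{thm:detection} first, and then the positive parts.

\subsection{Information-Theoretic Impossibility of Detection}

By \eqref{eq:pmf}, the likelihood ratio of $\sP$ to $\sQ$ is $L(T)=\EE_\pi\prod_{i<j}(1+\theta\pi_{ij}T_{ij})$.

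\begin{proposition}\label{prop:second-moment}
$\EE_\sQ L^2\le\exp(4\gamma^4n^3)$.
\end{proposition}

\begin{proof}
Let $\pi$ and $\sigma$ be independent uniform rankings.
Averaging over the independent fair signs $T_{ij}$, and then using $0\le 1+x\le e^x$ for $x\ge-1$, we get
\[
\EE_\sQ L^2=\EE_{\pi,\sigma}\prod_{i<j}(1+\theta^2\pi_{ij}\sigma_{ij})\le\EE_{\pi,\sigma}\exp(\theta^2\langle\pi,\sigma\rangle).
\]
Schedule the pair $\{i,j\}$ in round $r\in\{1,\dots,n\}$ if $i+j\equiv r \pmod n$, and let $Z_r$ be the sum of $\pi_{ij}\sigma_{ij}$ over round $r$.
The pairs in a round are disjoint.
So, for one such pair, exchanging $\pi(i)$ with $\pi(j)$ flips its term in $Z_r$ and no other, and it preserves the law of $(\pi,\sigma)$.
Hence $Z_r$ is a sum of at most $n/2$ independent fair signs.
By convexity and $\cosh x\le e^{x^2/2}$,
\[
\EE\exp\Big(\theta^2\sum_{r=1}^n Z_r\Big)\le\frac1n\sum_{r=1}^n\EE\exp(n\theta^2Z_r)\le\cosh(n\theta^2)^{n/2}\le\exp(\theta^4n^3/4).\qedhere
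\]
\end{proof}

\begin{proof}[Proof of Parts 2 and 4 of Theorem~\ref{thm:detection}]
For any test $A$, Cauchy--Schwarz gives
\[
1-\beta=\EE_\sQ[LA]\le\sqrt{\alpha\,\EE_\sQ L^2},\qquad
1-\alpha-\beta=\EE_\sQ[(L-1)A]\le\sqrt{\EE_\sQ L^2-1}.
\]
If $\gamma=O(n^{-3/4})$, then $\EE_\sQ L^2$ is bounded, so $\alpha\to0$ forces $\beta\to1$.
If $\gamma=o(n^{-3/4})$, then $\EE_\sQ L^2\to1$, so $\alpha+\beta\ge1-o(1)$.
\end{proof}

\subsection{Low-Degree Detection Algorithm}

As in \cite{KSY24}, we use the sum over all $3\binom n3$ paths of length two,
\[
f(T)=\sum_i\ \sum_{\substack{j<k\\ j,k\ne i}}T_{ij}T_{ik}.
\]

\begin{proof}[Proof of Parts 1 and 3 of Theorem~\ref{thm:detection}]
Condition on $\pi$ and substitute $T=\theta\pi+W$ to obtain
\[
f(T)=\theta^2f(\pi)+\sum_{i<j}c_{ij}W_{ij}+f(W).
\]
Here the $c_{ij}$ depend only on $\pi$, and $|c_{ij}|\le2\theta n$ because each edge lies in $2(n-2)$ paths.
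Each triple of items contributes $1-1+1$ to $f(\pi)$, so $f(\pi)=\binom n3$.
The $N+3\binom n3$ monomials in $W$ are products over distinct nonempty sets of independent centered variables.
They are therefore centered and orthogonal, and each has variance at most $1$.
Thus, for every $\pi$, and hence also unconditionally,
\[
\EE f=\theta^2\binom n3,\qquad \Var f\le 4\theta^2n^2N+3\binom n3\le2\theta^2n^4+\frac{n^3}{2}.
\]
The case $\theta=0$ gives the moments under $\sQ$.
Let the test output $1$ when $f(T)\ge\frac12\theta^2\binom n3$.
It runs in polynomial time, and by Chebyshev's inequality
\[
\alpha+\beta\le\frac{4(2\theta^2n^4+n^3)}{\theta^4\binom n3^2}=O\Big(\frac1{\gamma^2n^2}+\frac1{\gamma^4n^3}\Big).
\]
This tends to $0$ if $\gamma=\omega(n^{-3/4})$.
It is at most $\frac12$ if $\gamma\ge cn^{-3/4}$ for a large enough constant $c$.
\end{proof}

\section{A Tool for Analysis of Ranking By Wins Algorithm}

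Chebyshev's inequality says nothing about the sign of a variable whose mean is smaller than its standard deviation, which is the situation in weak recovery.
The next lemma applies however small the mean is.

\begin{lemma}\label{lem:sign}
Let $Y$ be a finite sum of independent $\{-1,0,1\}$-valued random variables, each with nonnegative mean.
Then $(\EE Y)^2\le\EE[Y^2]\cdot\EE[\sgn Y]$.
\end{lemma}

\begin{proof}
We claim that $w_y=\PP[Y=y]-\PP[Y=-y]$ is nonnegative for every integer $y\ge1$.
Suppose a summand takes the values $-1,0,1$ with probabilities $a,b,c$, so that $c\ge a$.
We can sample it by choosing a fair sign with probability $2a$, the constant $0$ with probability $b$, and the constant $1$ with probability $c-a$.
Given these choices for all summands, $Y=m+S$, where $m\ge0$ is an integer and $S$ is a sum of independent fair signs.
The integers $y-m$ and $-y-m$ have the same parity, and the first is at least as close to $0$.
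Since binomial coefficients are symmetric and unimodal, $\PP[S=y-m]\ge\PP[S=-y-m]$.
Averaging over the choices proves the claim.
Now Cauchy--Schwarz gives
\[
(\EE Y)^2=\Big(\sum_{y\ge1}yw_y\Big)^2\le\Big(\sum_{y\ge1}y^2w_y\Big)\Big(\sum_{y\ge1}w_y\Big)\le\EE[Y^2]\cdot\EE[\sgn Y].\qedhere
\]
\end{proof}

\section{Proofs of Recovery Thresholds}

Again we begin with the negative parts.
Each half of Theorem~\ref{thm:recovery} follows from one bound that holds for all $n$.

\subsection{Information-Theoretic Impossibility of Recovery}

\begin{proposition}\label{prop:recovery-lower}
Every estimator satisfies $\EE\,d(\pi,\hat\pi)/N\ge\frac12-\frac12\sqrt{1-(1-\theta^2)^{2n}}$.
\end{proposition}

\begin{proof}
Fix $i<j$.
Let $\mathcal E$ be the set of $(\pi,T)$ with $\hat\pi_{ij}\ne\pi_{ij}$, and let $\epsilon$ be its probability.
Write $\pi'$ for $\pi$ with the values $\pi(i)$ and $\pi(j)$ exchanged.
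By \eqref{eq:pmf}, the sum $\sum_T\sqrt{p_\pi(T)p_{\pi'}(T)}$ factors over pairs of items.
The factor is $1$ where $\pi$ and $\pi'$ agree, and $\sqrt{1-\theta^2}$ where they disagree.
The involution $(\pi,T)\mapsto(\pi',T)$ exchanges $\mathcal E$ with its complement, so by Cauchy--Schwarz
\begin{equation}\label{eq:hellinger}
\EE_\pi(1-\theta^2)^{d(\pi,\pi')/2}
=\frac2{n!}\sum_{(\pi,T)\in\mathcal E}\sqrt{p_\pi(T)p_{\pi'}(T)}
\le2\sqrt{\epsilon(1-\epsilon)}.
\end{equation}
Only pairs containing $i$ or $j$ can disagree, so $d(\pi,\pi')\le2n$.
Hence $(1-2\epsilon)^2=1-4\epsilon(1-\epsilon)\le1-(1-\theta^2)^{2n}$.
Solve for $\epsilon$ and average over the pairs $i<j$.
\end{proof}

\begin{proof}[Proof of Parts 2 and 4 of Theorem~\ref{thm:recovery}]
The quantity $(1-\theta^2)^{2n}$ has positive lower limit when $\gamma=O(n^{-1/2})$, and tends to $1$ when $\gamma=o(n^{-1/2})$.
\end{proof}

\subsection{Ranking By Wins Recovery Algorithm}

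\begin{proposition}\label{prop:recovery-upper}
If $\rho=\gamma\sqrt{2n}>0$, then Ranking By Wins satisfies $\EE\,d(\pi,\hat\pi)/N\le\dfrac{\arctan\rho}{2\rho}$.
\end{proposition}

\begin{proof}
Condition on $\pi$, and take items $i,j$ with gap $h=\pi(j)-\pi(i)>0$.
Then
\[
Y=\frac{s_i-s_j}2=T_{ij}+\sum_{k\ne i,j}\frac{T_{ik}+T_{kj}}2
\]
is a sum of independent $\{-1,0,1\}$-valued terms.
The first term, and the $h-1$ terms with $k$ ranked between $i$ and $j$, have mean $\theta$.
The others have mean $0$.
So $\EE Y=\theta h$ and $\Var Y\le1+\frac{n-2}2=\frac n2$.
With $u=2h/n$, Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:pair}
\EE[\pi_{ij}\sgn(s_i-s_j)\mid\pi]\ge\frac{\theta^2h^2}{\theta^2h^2+n/2}=1-\frac1{1+\rho^2u^2}.
\end{equation}
The left side is symmetric in $i$ and $j$, so \eqref{eq:pair} holds for every pair, with $h=|\pi(i)-\pi(j)|$.

For labels $i<j$ we have $\hat\pi_{ij}=\sgn(s_i-s_j)+\mathbf 1\{s_i=s_j\}$.
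Exchanging the labels $i$ and $j$ preserves the law of $(\pi,T)$ and the event $s_i=s_j$, while negating $\pi_{ij}$.
So ties contribute nothing to $\EE[\pi_{ij}\hat\pi_{ij}]$, and we may average \eqref{eq:pair} over $\pi$ and over a uniformly random pair.
At most $n-1$ pairs have any given gap, so $\PP[u\le t]\le\frac{tn}2\cdot\frac{n-1}N=t$.
Thus $u$ stochastically dominates a uniform variable on $[0,1]$, and
\[
\frac{2\,\EE\,d(\pi,\hat\pi)}N=1-\frac{\EE\langle\pi,\hat\pi\rangle}N\le\EE\frac1{1+\rho^2u^2}\le\int_0^1\frac{dt}{1+\rho^2t^2}=\frac{\arctan\rho}\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Parts 1 and 3 of Theorem~\ref{thm:recovery}]
The function $(\arctan\rho)/\rho$ is decreasing, is less than $1$ for every $\rho>0$, and tends to $0$ as $\rho\to\infty$.
\end{proof}

This completes the proofs of both threshold theorems.
The two remarks below concern further statements made in \cite{KSY24}, and are not used elsewhere.

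\begin{remark}[High probability]
It is noted in \cite{KSY24} that weak recovery also holds w.h.p.
This follows from the variance analogue of the read-$k$ bound \cite{GLSS15} used there.
Index the items by their true ranks.
Breaking ties by label then amounts to breaking them by independent uniform variables $v_1,\dots,v_n$.
The distance $d(\pi,\hat\pi)$ is a sum of $N$ indicators $I$, and each of the independent variables $T_{ij}$ and $v_i$ affects at most $2n$ of them.
Reveal these variables one at a time, and let $\Delta_tI$ be the increments of the Doob martingale of $I$.
Since $\Delta_tI=0$ unless the $t$-th variable affects $I$, Cauchy--Schwarz gives
\[
\Var d(\pi,\hat\pi)=\sum_t\EE\Big(\sum_I\Delta_tI\Big)^2\le2n\sum_I\Var I\le\frac{n^3}4.
\]
So $d(\pi,\hat\pi)/N$ is within $o(1)$ of its mean w.h.p.
\end{remark}

\begin{remark}[Rate of decay]
The proof in \cite{KSY24} also asserts that the normalized error decays exponentially in $\gamma^2n$, a claim repeated in \cite{KSWY24}.
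It rests on \cite[Lemma~4.4]{KSY24}, which states that $(1-y)\Phi(-ay-b)$ is concave on $[0,1]$ for $a,b\ge0$, where $\Phi$ is the Gaussian distribution function.
That function is in fact convex, with second derivative $a\,\Phi'(ay+b)\,(2+a(1-y)(ay+b))$, and no estimator attains the exponential rate.
Indeed, $d(\pi,\pi')=2|\pi(i)-\pi(j)|-1$, so for $\gamma=cn^{-1/2}$ the left side of \eqref{eq:hellinger} tends to $\int_0^12(1-y)e^{-4c^2y}\,dy$.
For large $c$ this is of order $c^{-2}$, which forces $\epsilon=\Omega(c^{-4})$.
The thresholds themselves are unaffected.
\end{remark}

\section{Proof of Approximation of Maximum Alignment}\label{sec:align}

We show that no ranking correlates much with the noise.
We use Hoeffding's inequality \cite{Hoe63}: if $X$ is a sum of at most $m$ independent centered variables, each lying in an interval of length $2$, then $\PP[|X|>t]\le2e^{-t^2/(2m)}$.

\begin{proposition}\label{prop:noise}
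For an absolute constant $C$, w.h.p.\ $|\langle\sigma,W\rangle|\le Cn^{3/2}$ for all $\sigma\in S_n$.
\end{proposition}

\begin{proof}
Condition on $\pi$.
For $\sigma\in S_n$, expand the numbers $(\sigma(i)-1)/n\in[0,1)$ in binary, using the terminating expansion where there is one.
Write $\sigma=\sum_{\ell\ge1}\sigma^{(\ell)}$, where $\sigma^{(\ell)}$ keeps the entry $\sigma_{ij}$ if the expansions for $i$ and $j$ first differ in digit $\ell$, and has a zero there otherwise.

The matrix $\sigma^{(\ell)}$ is determined by the first $\ell$ digits of $n$ numbers, so it takes at most $2^{\ell n}$ values as $\sigma$ varies.
A nonzero entry requires $|\sigma(i)-\sigma(j)|<2^{1-\ell}n$, so there are at most $2^{1-\ell}n^2$ of them above the diagonal.
For $t_\ell=2\sqrt{\ell2^{-\ell}}\,n^{3/2}$, Hoeffding's inequality therefore gives $\PP[|\langle\sigma^{(\ell)},W\rangle|>t_\ell]\le2e^{-\ell n}$.
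By a union bound, outside an event of probability $2\sum_{\ell\ge1}(2/e)^{\ell n}=o(1)$, every $\sigma$ satisfies $|\langle\sigma,W\rangle|\le\sum_{\ell\ge1}t_\ell=Cn^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:align}]
Since $\gamma=\omega(n^{-1/2})$, we have $n^{3/2}=o(\theta N)$.
So w.h.p., uniformly over $\sigma\in S_n$,
\[
\aln(\sigma,T)=\theta\langle\sigma,\pi\rangle+\langle\sigma,W\rangle=\theta N\Big(1-\frac{2d(\pi,\sigma)}N+o(1)\Big).
\]
The maximum alignment is thus $(1+o(1))\theta N$.
By strong recovery and Markov's inequality, $d(\pi,\hat\pi)=o(N)$ w.h.p., and then $\aln(\hat\pi,T)=(1+o(1))\theta N$ as well.
\end{proof}

\end{document}
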